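# Scarring in open chaotic systems: Absorption does not restore random-matrix statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scar appears in the local density of states as a peaked envelope. It has been proposed that strong coupling to an opening flattens this envelope and restores Random Matrix Theory (RMT). Here the problem is treated rigorously for kicked cat maps with finitely many wavelength-sized channels on a hyperbolic fixed point, at every coupling and without statistical assumptions. The envelope is derived with an error bound, at the optimal energy resolution. For one Gaussian channel, the full distribution of the unsmoothed local density of states is obtained as well. The main outcome is that its distance from the RMT distribution is positive at every energy and does not depend on the coupling. Moreover, exactly one fully scarred resonance separates from the spectrum, above a unique threshold. A channel that differs from the probe can even raise the scar peak.

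## Introduction

Chaotic spectra and wavefunctions are largely described by RMT, and scars are among the best known exceptions [1]. A wave packet launched on an unstable periodic orbit has short-time recurrences, which give its local density of states a peaked envelope [2]. Kaplan showed that this envelope governs the resonance widths when the packet is used as a weakly open channel [3].

Beyond weak coupling, Lippolis [4] inserted the semiclassical envelope into the Dyson equation of a non-Hermitian Hamiltonian. He found that the peak flattens as the coupling grows, and concluded that RMT behavior is gradually recovered. A sequel adds a mean-field theory for several channels [5]. Both works concern the mean of the local density of states, and are supported by simulations of quantum maps. In [4] the coupling had to be rescaled to fit the data at strong absorption. It was also noted there that the Husimi distributions look more scarred in that regime, as seen in other open maps [6].

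A flat mean does not by itself imply RMT statistics, since absorption also shrinks the fluctuations. In scattering theory these are described by the Poisson kernel [7], whose parameter can be corrected for short orbits [8]. The kernel follows from analyticity, a mechanism made rigorous for general Herglotz functions in [9]. This mechanism is used below. The work consists in determining its parameter for a deterministic scarred system, and in analyzing the resulting function.

The aims of this letter are:

*i)* to prove a formula for the envelope that holds for any finite number of channels and all couplings, with no fitted parameter (Theorem 1);

*ii)* to find the full distribution of the local density of states, and to show that absorption brings it no closer to RMT (Theorem 2);

*iii)* to identify the resonances that carry the scar (Theorem 3).

The flattening found in [4] is confirmed when the probe is the channel, but the recovery of RMT is disproved. The key new ingredient for *ii)* and *iii)* is that the reactance of a scar vanishes at exactly two energies (Lemma 2).

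## The local density of states

Let $U_0$ be an $N\times N$ unitary matrix, and let the columns of $A=(|a_1\rangle,\dots,|a_k\rangle)$ be orthonormal channels. With couplings $\Gamma_c\ge0$, the open map is

$$U=e^{-\sum_c\Gamma_c|a_c\rangle\langle a_c|}\,U_0=\left[1-A(1-r)A^\dagger\right]U_0,\qquad r=\mathrm{diag}(e^{-\Gamma_c}).\tag{1}$$

For $k=1$ this is the model simulated in [4]. For $|z|<1$, define the local Green's function

$$G(z)=A^\dagger\frac{1+zU}{1-zU}A=1+2\sum_{t\ge1}z^tA^\dagger U^tA,\tag{2}$$

and let $G_0$ be the same matrix for $U_0$. A probe $|x\rangle=Ax$, with $x$ a unit vector, has local density of states $S$ and reactance $R$ given by $x^\dagger G(e^{iE})x=S(E)+iR(E)$. Up to a factor 2, this is the sum over resonances used in [4], made $2\pi$-periodic.

Taking $z=e^{iE-\eta}$ averages $S+iR$ over a periodized Lorentzian of half-width $\eta$. A probe outside the span of the open channels is included by adding a channel with $\Gamma_c=0$.

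It is convenient to use

$$B=(G_0-1)(G_0+1)^{-1},\tag{3}$$

the generating function of the first-return amplitudes [10]. The Hermitian part of $G_0$ is positive in the disc, and vanishes on the unit circle away from the poles. Hence $B$ is rational, $B(0)=0$, $\|B\|\le1$ in the disc, and $B$ is unitary on the circle.

Put $F=(G+1)/2$ and $F_0=(G_0+1)/2=(1-B)^{-1}$. The resolvent identity gives $F=F_0-F(1-r)(F_0-1)$, that is $F(1-rB)=1$. With $\tau=\mathrm{diag}\tanh(\Gamma_c/2)$, this reads

$$G=(1+rB)(1-rB)^{-1}=(1+\tau)^{-1}(G_0+\tau)(1+\tau G_0)^{-1}(1+\tau).\tag{4}$$

Identities of this type are standard for subunitary matrices [11]. If all $\Gamma_c>0$, Eq. (4) shows that $G$ is analytic on the closed disc.

Now let $N$ be even, $\hbar=1/2\pi N$, and

$$U_0=\hat K\,e^{-iv(\hat q)/\hbar}.\tag{5}$$

Here $\hat K$ quantizes $K\in SL(2,\mathbb Z)$ on the torus [12], and $v$ is smooth, real and 1-periodic, with $v(0)=v'(0)=0$. The origin is a fixed point. The only dynamical assumption is that its Jacobian $L$ is hyperbolic, $|\mathrm{tr}\,L|=2\cosh\lambda>2$. The perturbed cat map of [4] has this form, up to a phase and a Fourier transform.

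States on the torus are obtained from Schwartz functions by periodization [13]. If $W(n)$ is the phase-space translation by $n$, then $\Pi=\sum_{n\in\mathbb Z^2}W(n)$ intertwines the propagators on the plane and on the torus, and

$$\langle\Pi\psi'|\Pi\psi\rangle=\sum_n\langle\psi'|W(n)|\psi\rangle .$$

For a Schwartz function $f(y)$, set $Jf=\Pi[\hbar^{-1/4}f(q/\sqrt\hbar)]$. The channels are the Gram–Schmidt orthonormalization of $Jf_1,\dots,Jf_k$, where the $f_c$ are fixed orthonormal Schwartz functions.

The linearized propagator $M=\hat Ke^{-iv''(0)y^2/2}$ acts on $L^2(\mathbb R)$ and does not depend on $N$. Below, $C$ denotes constants that depend only on the map and the $f_c$. The first step is an estimate of a standard kind for wave packets [14].

**Lemma 1.** *For fixed Schwartz functions $f,f'$ and all $t\in\mathbb Z$, both $\|U_0^tJf-JM^tf\|$ and $|\langle Jf'|U_0^t|Jf\rangle-\langle f'|M^t|f\rangle|$ are $O(N^{-1/2}e^{6\lambda|t|})$.*

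*Proof.* Let $\|f\|_m=\sum_{a+b\le m}\|y^a\partial^bf\|$. In the variable $y$, $W(n)$ is a translation by $n/\sqrt\hbar$. Commuting it three times with $y$ or $\partial_y$ bounds its matrix element by $C\hbar^{3/2}|n|^{-3}\|f'\|_3\|f\|_3$. Summing over $n\ne0$ gives

$$\langle Jf'|Jf\rangle=\langle f'|f\rangle+O(N^{-3/2}\|f'\|_3\|f\|_3).\tag{6}$$

Write $v(\sqrt\hbar y)/\hbar=v''(0)y^2/2+\sqrt\hbar\rho(y)$. Taylor's formula gives $|\rho^{(j)}(y)|\le C|y|^{3-j}$ for $0\le j\le3$, so that $\|(e^{-i\sqrt\hbar\rho}-1)f\|_3\le C\sqrt\hbar\|f\|_6$. Since $U_0Jf=JMe^{-i\sqrt\hbar\rho}f$, Eq. (6) yields

$$\|U_0Jf-JMf\|\le CN^{-1/2}\|f\|_6 .$$

Conjugation by $M^t$ acts linearly on $(y,\partial_y)$, with coefficients $O(e^{\lambda|t|})$. Thus $\|M^tf\|_m\le Ce^{m\lambda|t|}\|f\|_m$ for $m\le6$. Summing the one-step errors proves the first bound, and Eq. (6) then gives the second. ∎

The closed envelope is the matrix

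$$[G_p(z)]_{cc'}=\delta_{cc'}+2\sum_{t\ge1}z^t\langle f_c|M^t|f_{c'}\rangle .\tag{7}$$

Up to a phase and a parity, $M$ is conjugate by a metaplectic operator to the dilation $f\mapsto e^{-\lambda/2}f(e^{-\lambda}y)$. The coefficients in (7) are therefore $O(e^{-\lambda t/2})$, and $G_p$ is analytic on the closed disc. Its Hermitian part is nonnegative there, because $M$ is unitary. Define $B_p$ and the open envelope $\overline G$ by replacing $G_0$ with $G_p$ in Eqs. (3) and (4).

**Theorem 1.** *Let $0<\eta\le7\lambda$ and $\delta_N=N^{-\eta/14\lambda}$. For $|z|\le e^{-\eta}$,*

$$\|B(z)-B_p(z)\|\le C\delta_N .\tag{8}$$

*Once $\delta_N$ is below a fixed constant, also $\|G(z)-\overline G(z)\|\le C\delta_N$, uniformly in all the couplings.*

*Proof.* By Eq. (6), $|a_c\rangle=Jf_c+O(N^{-3/2})$. Lemma 1 then gives $\|G_0-G_p\|\le CN^{-1/2}$ on $|z|=e^{-7\lambda}$. The same bound holds for

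$$B-B_p=2(G_0+1)^{-1}(G_0-G_p)(G_p+1)^{-1},$$

since both inverses have norm at most 1. On $|z|=1$ we have $\|B-B_p\|\le2$. Hadamard's three-circle theorem and the maximum principle give (8).

Next,

$$(1+\tau G_p)^{-1}=1-\sqrt\tau\,(1+\sqrt\tau G_p\sqrt\tau)^{-1}\sqrt\tau\,G_p$$

has norm at most $1+\|G_p\|$. So $(1-rB_p)^{-1}=(\overline G+1)/2$ is bounded on the closed disc, uniformly in $r$. A Neumann series in $r(B-B_p)$ completes the proof. ∎

The envelope is thus valid at any resolution $\eta\gg1/\ln N$.

## Single-channel opening

For $k=1$, Eq. (4) becomes

$$G=\tau+(1-\tau^2)\frac{G_0}{1+\tau G_0},\qquad\tau=\tanh\frac\Gamma2 .\tag{9}$$

In the present normalization, the formula of [4] is $G_0/(1+\Gamma G_0/2)$. Apart from a constant background and an overall factor, the exact result replaces $\Gamma$ with $2\tanh(\Gamma/2)$. This explains why a rescaling was needed there.

In this section both channel and probe are the Gaussian $g=\pi^{-1/4}e^{-y^2/2}$. A Gaussian integral gives the autocorrelation function [2,3]

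$$\mathcal A_p(t)=\langle g|M^t|g\rangle=\frac{e^{-i\phi t}}{\sqrt{\cosh\lambda t+iQ\sinh\lambda t}},\tag{10}$$

where the real number $Q$ measures the non-orthogonality of the stable and unstable manifolds. Energies are measured from $\phi$, so that $\phi=0$. Write $G_p(e^{iE})=S_p(E)+iR_p(E)$.

**Lemma 2.** *For all $\lambda>0$ and all real $Q$:*

*(a) $S_p>0$ everywhere.*

*(b) $R_p$ vanishes at exactly two points of the circle, where $S_p$ takes values $s_-<1<s_+$.*

*(c) In the open disc, $G_p$ takes each real value in $(s_-,s_+)$ exactly once, counting multiplicity, and takes no other real value.*

The proof splits off a variation-diminishing factor from $\mathcal A_p$. This idea comes from the theory of bell-shaped functions [15], and is adapted here to the conjugate function on the circle.

*Proof.* Let $Q=\tan\chi$ with $|\chi|<\pi/2$, and $\xi=\lambda t+i\chi$. Then $\mathcal A_p=(\cos\chi/\cosh\xi)^{1/2}$. Its Fourier transform in continuous time is a positive multiple of

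$$e^{\chi\omega/\lambda}\,|\Gamma_{\rm Euler}(1/4+i\omega/2\lambda)|^2 .$$

By Poisson summation, $S_p$ is the periodization of this positive function, which proves (a).

For (b), factorize $\mathcal A_p(t)=c\,\kappa(t)H(t)$ for $t\ge1$, with a constant $c>0$ and

$$\kappa(t)=\frac{\cos(\chi/2)}{\cosh(\xi/2)},\qquad H(t)=\frac{1+w}{\sqrt{1+w^2}},\qquad w=e^{-\xi}.$$

*The factor $H$.* We have $H^2=1+2/(w+w^{-1})$, which is real and nonpositive only if $|w|=1$. Since $H=1$ at $w=0$, it follows that $\mathrm{Re}\,H>0$ for $|w|<1$. Herglotz's theorem gives

$$H=\int\coth\frac{\xi+i\alpha}{2}\,\nu(d\alpha)$$

for a probability measure $\nu$ on $[-\pi,\pi]$. Replace $\coth(X/2)$ by its partial fractions $\sum_{|m|\le n}2/(X-2\pi im)$. This produces

$$H_n(t)=\int\frac{\mu_n(d\sigma)}{t-i\sigma}\longrightarrow H(t),$$

where $\mu_n$ is a finite positive measure of compact support. Pairing the terms $\pm m$, and using $\mathrm{Re}\,X\ge\lambda$ and $|\mathrm{Im}\,X|\le3\pi/2$, shows that $|H_n(t)|\le Ct$ uniformly in $n$.

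For $0<E<2\pi$, the Fourier series of $e^{-\sigma E}$ gives

$$\mathrm{Im}\sum_{t\ge1}\frac{e^{itE}}{t-i\sigma}=\frac{\pi e^{-\sigma E}}{1-e^{-2\pi\sigma}}-\frac1{2\sigma},$$

to be read as $(\pi-E)/2$ at $\sigma=0$. This decreases in $E$ for every real $\sigma$. Hence $\mathrm{Im}\sum_tH_n(t)e^{itE}$ is bounded and decreasing on $(0,2\pi)$. It therefore has at most two sign changes, meaning that its sign does not alternate at any four cyclically ordered points. This property passes to pointwise limits.

*The factor $\kappa$.* The product formula for $\cosh$ gives

$$\kappa(t)=\lim_{n\to\infty}\prod_{-n<m\le n}(1+it/c_m)^{-1},\qquad c_m=\frac{(2m-1)\pi-\chi}{\lambda}\ne0 .$$

Multiplying the Fourier coefficients of a real periodic function $\Phi$ by $(1+it/c_m)^{-1}$ produces the periodic solution $u$ of

$$(e^{c_mE}u)'=c_me^{c_mE}\Phi .$$

Consider an arc between two zeros of $u$, on which $u$ is not identically zero. Integrating over it shows that $\Phi$ takes both signs there. If $\Phi$ has at most two sign changes, there cannot be three disjoint arcs of this kind. In particular, $u$ also has at most two sign changes.

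Apply to $\mathrm{Im}\sum_tH_n(t)e^{itE}$ all the factors with $-n<m\le n$, except $m=0$, and let $n\to\infty$. Each factor has modulus at most 1, and three of them suffice to dominate the coefficients by $Ct^{-2}$. The convergence is therefore uniform, and

$$\Phi(E)=\mathrm{Im}\sum_{t\ge1}(1+it/c_0)\,\mathcal A_p(t)e^{itE}$$

has at most two sign changes. The remaining factor turns $\Phi$ into $u=R_p/2$. This function is analytic and not identically zero, so three distinct zeros would give three forbidden arcs. Since its mean is zero, it has exactly two zeros, and changes sign at both.

The curve $G_p(e^{iE})$ thus consists of one arc in the upper half-plane and one in the lower, joined at real points $s_-\le s_+$. Its winding number about a real $s\neq s_\pm$ is $\pm1$ if $s$ lies between them, and 0 otherwise. By the argument principle, this is the number of solutions of $G_p(z)=s$ in the disc. The values $s_\pm$ are not attained there, because the image of the disc is open. Finally, $G_p(0)=1$ forces $s_-<1<s_+$. ∎

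Set $b=B_p(e^{iE})=(G_p-1)/(G_p+1)$. Lemma 2 implies

$$0<|b|<1\quad\text{at every energy}.\tag{11}$$

The quantity $|\overline G-1|=2|b|/|e^\Gamma-b|$ decreases strictly to zero with $\Gamma$, at each $E$. This proves the gradual flattening described in [4]. To see whether it means a return to RMT, we need the distribution of $S$.

Fix $E$ and $0<\eta\le7\lambda$, and draw an energy $E'$ from the periodized Lorentzian of center $E$ and half-width $\eta$. The only randomness is in this choice of energy. The resulting law is compared with the one obtained when $U_0$ is drawn from the circular orthogonal or unitary ensemble (COE or CUE).

**Theorem 2.** *Let $0<\Gamma<\infty$.*

*(a) The unsmoothed local density of states and reactance are*

$$S(E')+iR(E')=\frac{\sinh\Gamma+i\sin\theta}{\cosh\Gamma-\cos\theta},\tag{12}$$

*where the angle $\theta$ does not depend on $\Gamma$. Its law is within $C(\eta+\delta_N)$, in total variation, of*

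$$P_b(\theta)=\frac1{2\pi}\frac{1-|b|^2}{|e^{i\theta}-b|^2}.$$

*For the COE and the CUE, $\theta$ is exactly uniform.*

*(b) As $\eta\to0$ with $\eta\ln N\to\infty$, the law of $S$ converges in total variation to*

$$P(S)=\frac{P_b(\theta_S)+P_b(-\theta_S)}{S\sqrt{(S-\tau)(\tau^{-1}-S)}},\qquad\cos\theta_S=\cosh\Gamma-\frac{\sinh\Gamma}S,\tag{13}$$

*on $\tau<S<1/\tau$. The RMT law is the case $b=0$.*

*(c) For every $N$, the total variation distance between the law of $S$ and the RMT law is independent of $\Gamma$. In the limit (b), it is at least $|b|^2/4>0$.*

*(d) The relative entropy of the law of $(S,R)$ with respect to RMT is also independent of $\Gamma$. Its limit $D(E)$ satisfies*

$$D(E)=-\ln(1-|b|^2)>0,\qquad\int_0^{2\pi}D(E)\frac{dE}{2\pi}=-\int_0^{2\pi}\ln S_p(E)\frac{dE}{2\pi}.\tag{14}$$

*Proof.* (a) Define $e^{i\theta}=B(e^{iE'})$. Then Eq. (12) is Eq. (4). The law of $E'$ is the harmonic measure at $z=e^{iE-\eta}$, so the mean of $e^{im\theta}$ is $B(z)^m$ for all $m\ge0$. These are the moments of $P_{B(z)}$, which is therefore the exact law of $\theta$ [7,9].

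By Theorem 1 and the smoothness of $B_p$, $|B(z)-b|\le C(\eta+\delta_N)$. The kernel $P_b$ is Lipschitz in $b$ on compact subsets of the disc, and (11) gives the bound.

The circular ensembles are invariant under $U_0\to e^{i\alpha}U_0$, which sends $B(z)$ to $B(e^{i\alpha}z)$. Their energy may thus be drawn uniformly. This is the case $z=0$, where $B(0)=0$.

(b) Change variables, using $|dS/d\theta|=S\sqrt{(S-\tau)(\tau^{-1}-S)}$.

(c) For every $\Gamma$, $S$ is a one-to-one function of $\cos\theta$. The distance is therefore that between the two laws of $\cos\theta$, which do not involve $\Gamma$. Under $P_b$, the means of $\cos\theta$ and $\cos2\theta$ are $\mathrm{Re}\,b$ and $\mathrm{Re}\,b^2$, while both vanish in RMT. The distance is thus at least

$$\tfrac12\max(|\mathrm{Re}\,b|,|\mathrm{Re}\,b^2|)\ge|b|^2/4,$$

where the inequality follows from $\mathrm{Re}\,b^2=2(\mathrm{Re}\,b)^2-|b|^2$.

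(d) The pair $(S,R)$ is a one-to-one function of $\theta$. Harmonicity of $\ln|1-\bar bz|$ gives $\int P_b\ln(2\pi P_b)\,d\theta=-\ln(1-|b|^2)$, and the same holds at finite $N$ with $B(z)$ in place of $b$. Finally, $1-|b|^2=4S_p/|1+G_p|^2$. Since $1+G_p$ has no zeros in the closed disc, the mean of $\ln|1+G_p|^2$ is $\ln4$. ∎

The case $z=0$ of this proof shows that the flattening is kinematic. For any unitary $U_0$, chaotic or not, $S$ lies between $\tanh(\Gamma/2)$ and $\coth(\Gamma/2)$, and its histogram over the whole spectrum is exactly that of RMT. The dynamics is visible only in energy-resolved statistics, and there absorption removes none of it. The amount retained is the Szegő entropy (14) of the closed envelope.

The first two moments make this concrete. Write $G=\coth\Gamma+\Theta/\sinh\Gamma$, where $\Theta=(B-r)/(1-rB)$ is unimodular on the circle. In the limit (b), the means of $\Theta$ and $\Theta^2$ are $\Theta_p$ and $\Theta_p^2$, with $\Theta_p=(b-r)/(1-rb)$. Therefore

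$$\mathrm{Var}\,S=\frac{T(E)}{2\sinh^2\Gamma},\qquad T(E)=1-|\Theta_p|^2=\frac{4\tau S_p}{|1+\tau G_p|^2}.\tag{15}$$

As $\Gamma\to\infty$, the ratio of this variance to its RMT value tends to $1-|b|^2<1$. The shift of the mean, in units of the RMT standard deviation, tends to $\sqrt2\,\mathrm{Re}\,b$. The scar peak and the fluctuations vanish at the same rate, $e^{-\Gamma}$.

The resolution $1/\ln N$ cannot be improved within the class (5), because of short quantum periods [16]. Take $v=0$ and $K=\begin{pmatrix}1&1\\1&2\end{pmatrix}$. The integers $u_m=\sinh(m\lambda)/\sinh\lambda=1,3,8,\dots$ are divisible by 4 when $m$ is divisible by 3. For such $m$, let $N=u_m/2$.

From $K^m-K^{-m}=u_m(K-K^{-1})$ we get $K^{2m}\equiv1\pmod{2N}$. Then $U_0^{2m}$ commutes with all the translations $W(n/N)$, and is a scalar. So $B$ is a Blaschke product of degree at most $2m\le C\ln N$. On $|z|=e^{-\eta}$, each of its factors contributes at most $1-|z|^2$ to the mean of $1-|B|^2$. This mean tends to zero if $\eta\ln N\to0$, and by (11), $B$ then cannot approach $B_p$.

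## Resonances and doorway states

It remains to explain why the eigenstates can look more scarred while the envelope flattens. The usual picture is resonance trapping, in which a few short-lived doorway states separate from many long-lived ones [17]. For a scar, this picture can be made exact.

Let all $\Gamma_c$ be positive and finite, and denote the eigenvalues of $U$ by $\zeta_n=e^{-\gamma_n-i\varepsilon_n}$. For $k$ channels, define

$$\Theta=\frac{\det(B-r)}{\det(1-rB)},\qquad\Theta_p=\frac{\det(B_p-r)}{\det(1-rB_p)}.$$

The function $\Theta_p$ is analytic on the closed disc and nonzero at the origin. It thus has finitely many zeros $z_j^*$ in the open disc, listed with multiplicity.

**Theorem 3.** *Let $N\to\infty$ at fixed couplings.*

*(a) One eigenvalue converges to each $\overline{z_j^*}$; call these the doorways. The largest width among the other eigenvalues tends to zero, and, weakly,*

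$$\sum_{\rm others}\gamma_n\,\delta(E-\varepsilon_n)\longrightarrow-\frac1{2\pi}\ln|\Theta_p(e^{iE})| .\tag{16}$$

*(b) For one Gaussian channel, there is no doorway if $\Gamma\le\Gamma_*$ and exactly one if $\Gamma>\Gamma_*$, where*

$$\coth(\Gamma_*/2)=s_+ .\tag{17}$$

*Its position is given by the unique solution $z^*$ of $G_p(z)=\coth(\Gamma/2)$ in the disc. For $Q=0$, $s_+=\sum_{t\in\mathbb Z}(\cosh\lambda t)^{-1/2}$.*

*(c) This doorway is fully scarred. For every $\delta>0$ there is a fixed Schwartz function $f$ such that its normalized right eigenstate is within $\delta$ of $Jf$, up to a phase, for all large $N$. The overlaps of all other normalized right eigenstates with the channel tend to zero uniformly.*

*Proof.* (a) For $|\zeta|<1$, Sylvester's identity gives

$$\frac{\det(U-\zeta)}{\det(U_0-\zeta)}=\det\left[1-(1-r)F_0(\bar\zeta)^\dagger\right].$$

The right side is the complex conjugate of $\det(r-B)/\det(1-B)$, evaluated at $\bar\zeta$. Hence the zeros of $\Theta$ in the disc are the points $z_n=\bar\zeta_n$ with $\gamma_n>0$, with the same multiplicities. By Theorem 1, $\Theta\to\Theta_p$ locally uniformly, and Hurwitz's theorem gives the first two claims.

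Since $B$ is unitary on the circle, $|\Theta|=1$ there, and $\Theta$ is a finite Blaschke product. Thus

$$-\ln|\Theta(z)|=\sum_n\mathcal G(z,z_n),\qquad\mathcal G(z,z')=\ln\left|\frac{1-\bar z'z}{z-z'}\right| .$$

At $z=0$ this says $\sum_n\gamma_n=\sum_c\Gamma_c$, so the measures in (16) have bounded mass. For fixed $z$ and $\gamma_n\to0$, uniformly in $\varepsilon_n$,

$$\mathcal G(z,z_n)=\gamma_n\frac{1-|z|^2}{|e^{i\varepsilon_n}-z|^2}\,[1+o(1)] .$$

Every limit point of these measures therefore has Poisson integral $-\ln|\Theta_p(z)|-\sum_j\mathcal G(z,z_j^*)$. By the Poisson–Jensen formula, so does the right side of (16). A measure is determined by its Poisson integral, and (16) follows.

(b) Here $\Theta_p=(\tau G_p-1)/(\tau G_p+1)$ and $1/\tau>1$, so Lemma 2(c) applies. For $Q=0$, the zeros of $R_p$ are $E=0$ and $E=\pi$, and $s_+=G_p(1)$.

(c) The eigenvalue equation shows that the right eigenstate is proportional to

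$$(U_0-\zeta)^{-1}|a\rangle=\sum_{t\ge0}\zeta^tU_0^{-t-1}|a\rangle .$$

Since $\zeta\to\overline{z^*}$ and $|z^*|<1$, the tail of this series is uniformly small. By Lemma 1, its first $n$ terms approach $J\sum_{t<n}\overline{z^*}^{\,t}M^{-t-1}g$. As $n\to\infty$, the sum behind $J$ converges in $L^2$ to $(M-\overline{z^*})^{-1}g\ne0$. With Eq. (6), this proves the first claim.

For any normalized right eigenstate $\Psi_n$, Eq. (1) gives

$$1-|\zeta_n|^2=(1-r^2)|\langle a|U_0|\Psi_n\rangle|^2,\qquad\zeta_n\langle a|\Psi_n\rangle=r\langle a|U_0|\Psi_n\rangle .$$

Hence $|\langle a|\Psi_n\rangle|^2=(e^{2\gamma_n}-1)/(e^{2\Gamma}-1)$, and (a) gives the second claim. ∎

For one channel, the density in (16) is $-\ln[1-T(E)]/4\pi$. This is the Moldauer–Simonius relation [18], here with the energy-dependent transmission (15) of the scar. At weak coupling it reduces to Kaplan's first-order result $\Gamma S_p/2\pi$ [3].

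At strong coupling $z^*\simeq e^{-\Gamma}/\mathcal A_p(1)$. The total width left to the trapped resonances then tends to

$$-\ln|\mathcal A_p(1)|=\tfrac14\ln(\cosh^2\lambda+Q^2\sinh^2\lambda).$$

For the CUE, by contrast, an outlier separates only when $e^{-\Gamma}$ falls to about $N^{-1/2}$ [19]. The finite threshold (17) is thus a further departure from RMT, and one that the opening itself brings out.

## Other channels and probes

The persistence of the scar is not special to one channel. Take $k$ channels with a common coupling $\Gamma$, and let the probe be $f_1=g$. On the circle $B$ is unitary, so $\tau\le S\le1/\tau$, an interval of length $2/\sinh\Gamma$.

The mean of $S$ is 1 in RMT, and $\mathrm{Re}\,G_{11}(z)$ in the Lorentzian window. The total variation distance between the two laws is therefore at least

$$\frac{\sinh\Gamma}2\,|\mathrm{Re}\,G_{11}(z)-1|=\frac{1-e^{-2\Gamma}}2\left|\mathrm{Re}\left[B(1-e^{-\Gamma}B)^{-1}\right]_{11}\right| .\tag{18}$$

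Let $\eta\to0$, $\eta\ln N\to\infty$ and $\Gamma\to\infty$. By Theorem 1, the bound tends to $\frac12|\mathrm{Re}\,[B_p(e^{iE})]_{11}|$. Now $[B_p]_{11}=\mathcal A_p(1)z+O(z^2)$ is nonconstant and analytic on the closed disc, so this limit vanishes at only finitely many energies. Strong coupling does not restore RMT for any fixed number of channels.

Even the flattening can fail when the probe is not the channel. Let $L$ be symmetric with positive trace, as for the unperturbed cat map above. Keep the probe $f_1=g$ closed, and open only the second excited oscillator state $f_2$, which is also centered on the fixed point. Equation (4) gives

$$\overline G_{11}=[G_p]_{11}-\frac{\tau[G_p]_{12}[G_p]_{21}}{1+\tau[G_p]_{22}} .$$

A rotation of phase space leaves this expression unchanged, and turns $M$ into the dilation. Gaussian integration then gives

$$\langle f_2|M^t|g\rangle=-\langle g|M^t|f_2\rangle=\frac{\tanh\lambda t}{\sqrt{2\cosh\lambda t}} .$$

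The closed envelope peaks at $z=1$, where $\sigma_2=[G_p(1)]_{22}$ is real and nonnegative. At that energy the open envelope equals

$$\overline S(0)=s_++\frac{2\tau}{1+\tau\sigma_2}\left(\sum_{t\ge1}\frac{\tanh\lambda t}{\sqrt{\cosh\lambda t}}\right)^2 .\tag{19}$$

This increases strictly with $\Gamma$, for every $\lambda$. Such an opening raises the scar peak at all couplings.

## Conclusion

For wavelength-sized openings on a hyperbolic fixed point, the envelope of the local density of states has been derived at all couplings, with $\tanh(\Gamma/2)$ as the effective coupling. When the probe is the channel, the envelope flattens, but the fluctuations shrink with it. The distribution (13) stays at a fixed, positive distance from RMT at every energy, and the independence of this distance from the coupling is exact at finite $N$. Above the threshold (17), a single resonance becomes fully localized on the orbit, which reconciles a flat envelope with strongly scarred Husimi distributions.

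The results concern maps with a fixed number of channels, and do not cover the macroscopic Fresnel opening also simulated in [4]. For several channels, the envelope, the resonances and the failure of RMT are established, while the full distribution of $S$ remains to be determined.
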